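# A short proof of the large-data stability of contact–rarefaction waves with temperature-dependent transport coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that a weak superposition of a viscous contact wave and two rarefaction waves is stable under large $H^1$ perturbations, for the one-dimensional Navier–Stokes equations with viscosity $\mu_0\theta^\alpha$ ($\alpha\ge0$ small) and heat conductivity $\kappa_0\theta^\beta$ ($\beta\ge0$). We give a short, self-contained proof of their theorem. The temperature is estimated on time intervals of bounded length that begin when the entropy dissipation is small. On such an interval, one Gronwall inequality for the effective viscous flux treats all $\beta$ at once. The proof also covers small negative $\alpha$, and every smooth positive conductivity that is bounded away from zero at high temperature.

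## 1. Introduction

### 1.1 The equations and the wave

In Lagrangian coordinates, the state $z=(v,u,\theta)$ of an ideal polytropic gas on the line satisfies
$$
v_t=u_x,\qquad u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x,\qquad c_v\theta_t+pu_x=q_x+\frac{\mu u_x^2}{v}. \tag{1.1}
$$
Here $p=R\theta/v$, $q=\kappa\theta_x/v$, $c_v=R/(\gamma-1)$, $\mu=\mu(\theta)$ and $\kappa=\kappa(\theta)$. For strong solutions, the last equation is equivalent to conservation of total energy.

Given end states $z_\pm=(v_\pm,u_\pm,\theta_\pm)$, the characteristic speeds and rarefaction curves are
$$
\lambda_\pm(v)=\pm\big(\gamma R\theta_\pm v_\pm^{\gamma-1}v^{-\gamma-1}\big)^{1/2},\qquad
\mathcal R_\pm(v)=\Big(v,\ u_\pm-\int_{v_\pm}^v\lambda_\pm,\ \theta_\pm(v_\pm/v)^{\gamma-1}\Big).
$$
We assume that there are middle states $z^m_\pm=\mathcal R_\pm(v^m_\pm)$, with $v^m_\pm\ge v_\pm$, that have a common velocity $u^m$ and a common pressure $p^m$. The total wave strength is
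$$\delta=|z^m_--z_-|+|\theta^m_+-\theta^m_-|+|z^m_+-z_+|.$$

The *smooth rarefaction waves* [15] are $z^\pm=(V^\pm,U^\pm,\Theta^\pm)=\mathcal R_\pm(V^\pm)$, where $w=\lambda_\pm(V^\pm)$ solves
$$
w_t+ww_x=0,\qquad w(x,0)=w_0(x)=\tfrac12(w_r+w_l)+\tfrac12(w_r-w_l)\tanh x .
$$
Here $(w_l,w_r)=(\lambda_-(v_-),\lambda_-(v_-^m))$ for $z^-$, and $(w_l,w_r)=(\lambda_+(v_+^m),\lambda_+(v_+))$ for $z^+$.

Put $\nu(\theta)=(\gamma-1)p^m\kappa(\theta)/(\gamma R^2\theta)$. For smooth positive $\nu$, the problem
$$(\nu(\vartheta)\vartheta')'+\tfrac12\xi\vartheta'=0,\qquad \vartheta(\pm\infty)=\theta^m_\pm,$$
has a unique solution $\vartheta(\xi)$, and this solution is monotone [1]. The *viscous contact wave* $z^c$ is
$$
\Theta^c=\vartheta\Big(\frac{x}{\sqrt{1+t}}\Big),\qquad V^c=\frac{R\Theta^c}{p^m},\qquad U^c=u^m+\frac{R}{p^m}\nu(\Theta^c)\Theta^c_x .
$$

The *composite wave* is $\bar z=(V,U,\Theta)=z^-+z^c+z^+-z^m_--z^m_+$. Any of its three constituents may be constant. We write
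$$
W=(\phi,\psi,\zeta)=z-\bar z,\qquad Z=(\psi,\zeta),\qquad P=R\Theta/V,\qquad \rho=U^-_x+U^+_x,
$$
$$
\Phi(y)=y-1-\log y,\qquad Q=P\Big[\Phi\Big(\frac{\theta V}{\Theta v}\Big)+\gamma\Phi\Big(\frac vV\Big)\Big].
$$
A *strong solution* on $[0,T]$ is a solution of (1.1) with $W\in C([0,T];H^1)$, with $Z_t,Z_{xx}\in L^2(0,T;L^2)$, and with $v,\theta$ bounded away from zero. We write $\|\cdot\|_k$ for the $L^k(\mathbb R)$ norm, and $\|\cdot\|=\|\cdot\|_2$.

### 1.2 The theorem

The *data* are numbers $R>0$, $\gamma>1$, $\mu_0>0$, $N\ge1$, a compact set $\mathcal K\subset(0,\infty)\times\mathbb R\times(0,\infty)$, and a smooth function $\kappa:(0,\infty)\to(0,\infty)$ with
$$\inf_{\theta\ge1}\kappa(\theta)>0. \tag{1.2}$$

**Theorem.** *There are positive constants $M,\varepsilon_0,\delta_0,C$, depending only on the data, with the following property. Let $z_\pm\in\mathcal K$ and $\delta\le\delta_0$. Let $\mu$ be smooth and positive, with*
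$$\varepsilon:=\max_{1/M\le\theta\le M}\big(|\mu(\theta)-\mu_0|+|\mu'(\theta)|\big)\le\varepsilon_0. \tag{1.3}$$
*Let the initial values satisfy*
$$\|W(0)\|_{H^1}\le N,\qquad v(\cdot,0)\ge1/N,\qquad\theta(\cdot,0)\ge 1/N. \tag{1.4}$$
*Then (1.1) has a unique global strong solution. It satisfies*
$$M^{-1}\le v,\theta\le M,\qquad \|W(t)\|_{H^1}\le M \tag{1.5}$$
*for all $t\ge0$, and*
$$\int_0^\infty\!\!\int\Big(|W_x|^2+|Z_{xx}|^2+|Z_t|^2+\rho Q+\frac{|W|^2}{1+t+x^2}\Big)dx\,dt\le C. \tag{1.6}$$
*Moreover, $\|W(t)\|_\infty\to0$ as $t\to\infty$.*

The conductivity $\kappa_0\theta^\beta$ satisfies (1.2) for every $\beta\ge0$. Since $M$ depends only on the data, the viscosity $\mu_0\theta^\alpha$ satisfies (1.3) for all small $|\alpha|$. The theorem therefore contains Theorem 1.2 of Wang and Zhang [17]. The case $z^m_\pm=z_\pm$ is their Theorem 1.1.

### 1.3 Previous results

For constant coefficients, global existence with large data goes back to Kazhikhov and Shelukhin [7]. On the line, with equal end states, Jiang [5] bounded $v$ uniformly in time. Li and Liang [9] did the same for $\theta$ and proved convergence. Li and Xu [13] extended this to $\beta>0$. Li and Liu [10] allowed small $\alpha$ with $H^1$ data, in the more general setting of planar magnetohydrodynamics.

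For different end states and constant coefficients, Huang, Li and Matsumura [3] proved stability of the composite wave under small perturbations. Huang and Wang [4] allowed large perturbations. Liu [14] treated $\alpha=0$, $\beta>0$ for waves of comparable strengths. The result for small $\alpha\ge0$, all $\beta\ge0$ and unrestricted ratios of strengths is due to Wang and Zhang [17]. To our knowledge, theirs is the only previous proof.

For constant coefficients, [16] and [11] obtain thresholds that depend on weaker norms of the initial perturbation, and [11] gives decay rates for a single contact wave. We do not address those refinements.

### 1.4 What is new

The proof in [17] follows the method of [9, 4, 13, 14], which bounds the temperature through weighted integrals over the whole time axis. It separates $\beta<1$ from $\beta\ge1$, and later $\beta<2$ from $\beta\ge2$. It uses a truncated energy identity with twenty error terms, high moments of the velocity, and positive and negative moments of the temperature [17, Lemmas 3.5–3.8]. Each estimate produces wave errors that must be integrable in time, and these are revisited for the composite wave.

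The present proof needs none of these estimates. It rests on three simplifications.

1. **A finite-time estimate for the temperature.** Every sufficiently long time interval contains a time at which $u$ and $\theta$ obey bounds like those of the initial data. We restart there. A single Gronwall inequality, (5.12), then controls the effective viscous flux and the high-temperature region. It does not involve $v_x$ or distinguish values of $\beta$. The wave terms in it only need to be bounded.

2. **One algebraic weight.** The weight $\omega=(1+t+x^2)^{-1}$ dominates both the contact-wave errors and the wave interactions. The identity $\omega=(2(1+t)\omega)_t+(x\omega)_x$ replaces the heat-kernel lemma of [3]. Single and composite waves are treated together.

3. **Variable viscosity as a force.** Its effect on the momentum equation is collected in one term, which is estimated once in $L^2_{x,t}$.

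The extension to conductivities satisfying (1.2) and viscosities satisfying (1.3) requires no extra work.

We borrow several ideas, and prove each in the form needed:

- the representation formula for $v$ [7, 5];
- the estimate for $(\log v)_x$, due to Kanel' [6];
- the relative entropy computation and the splitting into entropy and acoustic modes [3, 17];
- energy estimates for the effective viscous flux [2, 12];
- the use of times of small dissipation to bound $v$ and $\theta$ *from below*, as in Li and Liu [10] (see also [17]).

Apart from the existence of $\vartheta$, which is part of the statement, we quote only textbook analysis.

**Conventions.** The constants $c,C>0$ depend only on the data, and $\delta\le1$. We put
$$\tau=1+t,\qquad \omega=(\tau+x^2)^{-1},\qquad \bar q=\kappa(\Theta)\Theta_x/V.$$
The symbol $\iint$ denotes integration over $\mathbb R\times(0,T)$. We often use $\|\chi\|_\infty^2\le2\|\chi\|\|\chi_x\|$. Energy identities are justified by the standard fact [8] that $\frac{d}{dt}\|\chi\|^2=2\langle\chi_t,\chi\rangle$ when $\chi\in L^2_tH^1$ and $\chi_t\in L^2_tH^{-1}$.

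## 2. The wave

**Lemma 1.** *For small $\delta$, the wave $\bar z$ takes values in a fixed compact subset of $(0,\infty)\times\mathbb R\times(0,\infty)$. It satisfies $V_t=U_x$ and $\rho\ge0$. There is a function $r(x,t)\ge0$ such that*
$$\|\rho\|_\infty+\|r\|_1+\|r\|_\infty\le C\min(\delta,\tau^{-1}),\qquad \|\bar z_x\|+\|\bar z_t\|\le C, \tag{2.1}$$
$$|\bar z_x|\le C(\rho+\delta\sqrt\tau\,\omega),\qquad |\bar z_{xx}|+|\bar z_x|^2\le C(r+\omega), \tag{2.2}$$
$$|U_x-\rho|+|c_v\Theta_t+PU_x|\le C\delta\omega, \tag{2.3}$$
$$|U_t+P_x|+|c_v\Theta_t+PU_x-\bar q_x|+|U_{xx}|+|U_x||\bar z_x|\le Cr. \tag{2.4}$$

In particular, $r$ is bounded in $L^2(\mathbb R\times(0,\infty))$. The weight $\omega$ also lies in this space.

*Proof.* We take $r=\rho^2+|z^-_{xx}|+|z^+_{xx}|+\delta\tau^{-1/2}\omega$.

*Rarefactions.* By construction, $z^\pm$ solves (1.1) with $\mu=\kappa=0$. Also $U^\pm_x=2V^\pm w_x/(\gamma+1)$, and
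$$|z^\pm_x|+|z^\pm_t|\le Cw_x\le C\rho,\qquad |z^\pm_{xx}|\le C(|w_{xx}|+w_x^2).$$
Along the characteristic $x=x_0+tw_0(x_0)$ we have
$$w_x=\frac{w_0'}{1+tw_0'},\qquad w_{xx}=\frac{w_0''}{(1+tw_0')^3}.$$
Hence $0\le w_x\le C\min(\delta,\tau^{-1})$, $|w_{xx}|\le2w_x$ and $\|w_x\|_1\le C\delta$. Since $w_x$ first increases and then decreases in $x$, we have $\|w_{xx}\|_1=2\|w_x\|_\infty$. Together with $\|\omega\|_1\le C\tau^{-1/2}$, this gives the first part of (2.1).

*Contact wave.* By construction, $z^c$ has constant pressure $p^m$ and satisfies
$$V^c_t=U^c_x,\qquad c_v\Theta^c_t+p^mU^c_x=q^c_x,\qquad\text{where } q^c=\kappa(\Theta^c)\Theta^c_x/V^c.$$
The equation for $\vartheta$ shows that $\nu(\vartheta)\vartheta'$ is a constant multiple of $\exp\big(-\int_0^\xi \frac{s\,ds}{2\nu(\vartheta(s))}\big)$. The constant is $O(\delta)$ because $\int|\vartheta'|\le\delta$. So the first three derivatives of $\vartheta$ are $O(\delta e^{-c\xi^2})$. Since $e^{-cx^2/\tau}\le C\tau\omega$,
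$$
|z^c_x|\le C\delta\sqrt\tau\,\omega,\qquad |z^c_t|+|z^c_{xx}|+|U^c_x|+|q^c_x|\le C\delta\omega,\qquad |U^c_t|+|U^c_{xx}|\le C\delta\tau^{-1/2}\omega .
$$
These bounds, with $\tau\omega\le1$ and $\rho\le C/\tau$, prove all the assertions except those on $U_t+P_x$ and $c_v\Theta_t+PU_x$.

*Interactions.* Let $2\lambda_0>0$ be a lower bound for $|w|$ in both rarefactions. Assign the sectors $x<-\lambda_0t$, $|x|\le\lambda_0t$ and $x>\lambda_0t$ to $z^-$, $z^c$ and $z^+$, respectively. Outside its own sector, each wave differs from the adjacent middle state by $O(\delta e^{-c(|x|+t)})$, and its first two $x$-derivatives obey the same bound. For $z^c$, this holds because $x^2/\tau\ge c(|x|+t)-C$ there. For $z^\pm$, it holds because the foot of the characteristic satisfies $\mp x_0\ge c(|x|+t)$.

Let $\Psi$ be a smooth function of the state, and let $j\in\{-,c,+\}$. Then $(\Psi(\bar z)-\Psi(z^j))\cdot z^j_x$ and its $x$-derivative are $O(\delta e^{-c(|x|+t)})$. Indeed, the first factor is that small inside the sector of $z^j$, and the second is that small outside it.

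Each of $P_x$, $PU_x$ and $\bar q$ has the form $\Psi(\bar z)\cdot\bar z_x$. Add the equations of the three waves. Up to errors $O(\delta e^{-c(|x|+t)})$, which are $O(\delta\tau^{-1/2}\omega)$, we obtain
$$U_t+P_x=U^c_t,\qquad c_v\Theta_t+PU_x=q^c_x,\qquad \bar q_x=q^c_x+O\big(\rho^2+|z^-_{xx}|+|z^+_{xx}|\big).$$
The remaining assertions follow. ∎

## 3. Reduction to two propositions

Consider a strong solution on $[0,T]$ that satisfies (1.4), with $\delta$ small enough for Lemma 1. Put
$$\pi=p-P,\qquad y=\theta/\Theta,\qquad \ell=\log(v/V),\qquad n=\log y.$$
The relative entropy and its dissipation are
$$\eta=\frac{\psi^2}2+R\Theta\Phi\Big(\frac vV\Big)+c_v\Theta\Phi(y),\qquad D(t)=\int\frac\Theta v\Big(\frac{\mu\psi_x^2}{\theta}+\kappa n_x^2\Big)dx.$$
We also use two error terms,
$$f=\Big(\frac{(\mu-\mu_0)u_x}{v}\Big)_x,\qquad g=|W||\bar z_x|.$$
By (1.4), there is a constant $E_0$, depending only on the data, with $2\int\eta(x,0)\,dx+1\le E_0$.

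**Proposition A.** *Let $M$ be so large that $1/M\le\Theta\le M$, and suppose that (1.5) holds on $[0,T]$. If $\delta$ and $\varepsilon$ are small enough, depending only on $M$ and the data, then*
$$\frac{\mu_0}2\le\mu(\theta)\le2\mu_0,\qquad \sup_{[0,T]}\int\eta\,dx+\int_0^T\big(D+\|f\|^2+\|g\|^2\big)dt\le E_0. \tag{3.1}$$
*Moreover, the integral in (1.6), taken over $[0,T]$, is bounded in terms of $M$ and the data.*

**Proposition B.** *There is a constant $M_0$, depending only on the data, such that (3.1) implies (1.5) on $[0,T]$ with $M_0$ in place of $M$.*

*Proof of the Theorem.* Enlarge $M_0$ so that $1/M_0\le\Theta\le M_0$ and all initial values obeying (1.4) satisfy (1.5) with $M_0$. Set $M=2M_0$, and then take $\delta_0,\varepsilon_0$ from Proposition A.

Lemma 3 in the appendix gives a unique maximal strong solution. On any interval $[0,T]$ on which it satisfies (1.5), the two propositions show that it satisfies (1.5) with $M/2$. By continuity, (1.5) holds as long as the solution exists. By Lemma 3 the solution is global, and Proposition A gives (1.6).

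By (1.6), both $\|W_x\|^2$ and its derivative $2\int(\phi_x\psi_{xx}-Z_t\cdot Z_{xx})\,dx$ are integrable on $(0,\infty)$. Hence $\|W_x\|\to0$, and $\|W\|_\infty^2\le2M\|W_x\|\to0$. ∎

Both propositions use the following estimate.

**Lemma 2.** *If $B^{-1}\le v,\theta\le B$ and $\mu(\theta)\ge\mu_0/2$ on $[0,T]$, then*
$$\sup_{[0,T]}\|\ell_x\|^2+\iint\ell_x^2\le C_B\Big(1+\sup_{[0,T]}\|\psi\|^2+\int_0^T\big(D+\|f\|^2+\|g\|^2\big)dt\Big),$$
*where $C_B$ depends only on $B$ and the data.*

*Proof.* We have $\ell_t=u_x/v-U_x/V=\psi_x/v+O(g)$. The momentum equation and (2.4) give
$$\mu_0\ell_{xt}-\psi_t=\pi_x-f+O(r).$$
Since $p=Pe^{n-\ell}$, we have $\pi_x=p(n_x-\ell_x)+\pi P_x/P$, and the last term is $O(g)$. Multiplying by $\ell_x$ and integrating gives
$$\frac d{dt}\int\Big(\frac{\mu_0}2\ell_x^2-\psi\ell_x\Big)+\int p\,\ell_x^2=\int\ell_x\big(pn_x-f+O(g+r)\big)+\int\psi_x\ell_t .$$
Integrate in time, and use Young's inequality together with $\|\psi_x\|^2+\|n_x\|^2\le C_BD$. ∎

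## 4. Proof of Proposition A

In this section, the constants in $\lesssim$ and $O(\cdot)$ may depend on $M$, but not on $T$, $\delta$ or $\varepsilon$. We take $\varepsilon\le\mu_0/2$, which gives the first part of (3.1). Put
$$d=|W_x|+g,\qquad \mathcal A=1+\iint|W_x|^2,\qquad \mathcal B=\iint\omega|W|^2.$$
Both $\mathcal A$ and $\mathcal B$ are finite. By (1.5), $|W|\lesssim1$ and $\|W\|_\infty\lesssim\|W_x\|^{1/2}$. Any fixed smooth function of $(z,\bar z)$ that vanishes for $z=\bar z$ is $O(|W|)$, and its $x$-derivative is $O(d)$.

By (2.2), $g^2\lesssim(\rho^2+\delta^2\omega)|W|^2$. By (2.1), $\int_0^\infty\|\rho\|_\infty^2dt\lesssim\delta$ and $\|r\|_1\lesssim\delta^{1/8}\tau^{-7/8}$. With Young's inequality, these give
$$\iint g^2\lesssim\delta(1+\mathcal B),\qquad \iint r|W|\lesssim\delta^{1/8}\int_0^T\big(\tau^{-7/6}+\|W_x\|^2\big)dt\lesssim\delta^{1/8}\mathcal A. \tag{4.1}$$

By (2.4), the perturbation satisfies $\phi_t=\psi_x$ and
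$$\psi_t+\pi_x=(j_1)_x+O(r), \tag{4.2}$$
$$c_v\zeta_t+p\psi_x+\pi U_x=(j_2)_x+\frac{\mu u_x^2}v+O(r), \tag{4.3}$$
where
$$j_1=\frac{\mu u_x}v-\frac{\mu(\Theta)U_x}V=\frac{\mu\psi_x}v+O(g),\qquad j_2=q-\bar q=\frac{\kappa\theta n_x}v+O(g).$$
In particular, $j_1$ and $j_2$ are $O(d)$.

### Step 1. The weighted estimate $\mathcal B\lesssim\mathcal A$

Let $S=R\ell+c_vn$ and $a=\gamma p/v$. The identities
$$(R\log v+c_v\log\theta)_t=\frac{c_v\theta_t+pu_x}\theta,\qquad p_t+au_x=\frac{\gamma-1}v(c_v\theta_t+pu_x)$$
use only $v_t=u_x$, so they also hold for $\bar z$. Subtract the two versions. The left side of (4.3) equals $(c_v\theta_t+pu_x)-(c_v\Theta_t+PU_x)$. Using (2.3), $U_x^2\lesssim r$ and $|U_x|\lesssim\tau^{-1}$, we find
$$S_t=\frac{(j_2)_x}\theta+O\big(\psi_x^2+r+\delta\omega|W|\big), \tag{4.4}$$
$$\pi_t+a\psi_x=\frac{\gamma-1}v(j_2)_x+O\big(\psi_x^2+r+\tau^{-1}|W|\big). \tag{4.5}$$

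All errors in this step will be bounded by
$$\mathcal E(t)=\int\Big(d^2+\sqrt\omega\,|W|d+r|W|+\big(\delta\omega+\tau^{-3/2}+\tau^{-1/2}|W_x|\big)|W|^2\Big)dx.$$
Its last term satisfies
$$\tau^{-1/2}\int|W_x||W|^2\lesssim\tau^{-1/2}\|W_x\|^{3/2}\lesssim\tau^{-2}+\|W_x\|^2.$$
Thus (4.1) and the Cauchy–Schwarz inequality give
$$\int_0^T\mathcal E\,dt\lesssim\mathcal A+\delta\mathcal B+\mathcal B^{1/2}(\mathcal A+\delta\mathcal B)^{1/2}. \tag{4.6}$$

For the entropy $S$, use $(2\tau\omega)_t=\omega-(x\omega)_x$ and (4.4):
$$\frac d{dt}\int2\tau\omega S^2=\int\omega S^2+2\int x\omega SS_x-4\int\Big(\frac{\tau\omega S}\theta\Big)_xj_2+O(\mathcal E).$$
Since $\tau\omega\le1$ and $|x\omega|+|(\tau\omega)_x|\le3\sqrt\omega$, the second and third integrals on the right are $O(\mathcal E)$.

For the pair $(\pi,\psi)$, use $h=\tau^{-1/2}\arctan(x/\sqrt\tau)$. It satisfies $h_x=\omega$, $|h|\le C\tau^{-1/2}$ and $|h_t|\le C\tau^{-3/2}$. By (4.2) and (4.5),
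$$
\begin{aligned}
\frac d{dt}\int h\pi\psi={}&\frac12\int\omega(\pi^2+a\psi^2)+\frac12\int ha_x\psi^2\\
&-\int(h\pi)_xj_1-(\gamma-1)\int\Big(\frac{h\psi}v\Big)_xj_2+O(\mathcal E).
\end{aligned}
$$
By (2.1) and (2.2), $|ha_x|\lesssim\tau^{-1/2}|W_x|+\tau^{-3/2}+\delta\omega$. Also $|(h\pi)_x|+|(h\psi/v)_x|\lesssim\omega|W|+d$. So every integral on the right except the first is $O(\mathcal E)$.

The functions $\ell$ and $n$ are linear combinations of $S$ and $n-\ell=\log(p/P)$. Hence $|W|^2\lesssim S^2+\pi^2+a\psi^2$. Add the two identities and integrate in time. The boundary terms are $O(1)$ by (1.5), so $\mathcal B\lesssim1+\int_0^T\mathcal E\,dt$. For small $\delta$, (4.6), Young's inequality and (4.1) now give
$$\mathcal B\lesssim\mathcal A,\qquad \iint g^2\lesssim\delta\mathcal A,\qquad\iint d^2\lesssim\mathcal A. \tag{4.7}$$

### Step 2. Relative entropy

Direct differentiation gives
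$$\eta_t=\psi\psi_t+\frac{P\phi}v\psi_x+\frac{c_v\zeta}\theta\zeta_t-\frac{P\phi^2}{vV}U_x+\Theta_t\Big(R\Phi\Big(\frac vV\Big)-c_v\Phi\Big(\frac1y\Big)\Big).$$
Insert (4.2) and (4.3), and use $\pi=(R\zeta-P\phi)/v$. This yields
$$\frac d{dt}\int\eta+\int\Big(\psi_xj_1+\Big(\frac\zeta\theta\Big)_xj_2-\frac\zeta\theta\frac{\mu u_x^2}v\Big)+\int\mathcal N=O\Big(\int r|W|\Big), \tag{4.8}$$
where
$$\mathcal N=U_x\Big(\frac{P\phi^2}{vV}+\frac{\pi\zeta}\theta\Big)-c_v\Theta_t\Big((\gamma-1)\Phi\Big(\frac vV\Big)-\Phi\Big(\frac1y\Big)\Big).$$
Since $(\zeta/\theta)_x=\Theta n_x/\theta$, the second integral in (4.8) equals $D+O\big(\int(d\,g+r|W|)\big)$.

By (2.3), replacing $U_x$ by $\rho$ and $c_v\Theta_t$ by $-P\rho$ changes $\mathcal N$ by $O(\delta\omega|W|^2)$. The identity
$$\frac{(X-1)^2}X+\Big(\frac yX-1\Big)\Big(1-\frac1y\Big)-\Phi\Big(\frac1y\Big)=\Phi(X)+\Phi\Big(\frac yX\Big),$$
applied with $X=v/V$, then shows that $\mathcal N=\rho Q+O(\delta\omega|W|^2)$. Integrating (4.8) and using (4.1) and (4.7), we obtain
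$$\sup_{[0,T]}\int\eta+\int_0^TD\,dt+\iint\rho Q\le E_0-1+O(\delta^{1/8}\mathcal A). \tag{4.9}$$

### Step 3. Second derivatives

Put $\Xi=d+|Z_x||W_x|+r+\omega$. Expanding the derivatives in (1.1) and using (2.2)–(2.4) gives
$$\psi_t-\frac\mu v\psi_{xx}=O(\Xi),\qquad c_v\zeta_t-\frac\kappa v\zeta_{xx}=O(\Xi),\qquad |f|\lesssim\varepsilon\big(|\psi_{xx}|+\Xi\big).$$
By (1.5), $\int|Z_x|^2|W_x|^2\lesssim\|Z_x\|_\infty^2\lesssim\|Z_x\|\|Z_{xx}\|$. Therefore
$$\iint\Xi^2\lesssim\mathcal A+\mathcal A^{1/2}\Big(\iint|Z_{xx}|^2\Big)^{1/2}.$$
Multiplying the two equations by $-\psi_{xx}$ and $-\zeta_{xx}$ gives $\iint|Z_{xx}|^2\lesssim1+\iint\Xi^2$. It follows that
$$\iint\big(|Z_{xx}|^2+|Z_t|^2\big)\lesssim\mathcal A,\qquad \iint f^2\lesssim\varepsilon^2\mathcal A. \tag{4.10}$$

### Step 4. Conclusion

We have $|W_x|\lesssim|\ell_x|+|\psi_x|+|n_x|+g$. Lemma 2, together with (4.7), (4.9) and (4.10), gives
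$$\mathcal A\lesssim1+\int_0^T\big(D+\|f\|^2+\|g\|^2\big)dt\lesssim1+(\delta^{1/8}+\varepsilon^2)\mathcal A.$$
Thus $\mathcal A\lesssim1$ when $\delta$ and $\varepsilon$ are small. The same three estimates now bound the integral in (1.6). They also bound the sum in (3.1) by $E_0-1+O(\delta^{1/8}+\varepsilon^2)$, which is at most $E_0$ for small $\delta$ and $\varepsilon$. ∎

## 5. Proof of Proposition B

In this section we assume (3.1), but not (1.5). All constants depend only on the data.

### Step 1. Averages and oscillation

Let $I$ be any interval of length one. Since $X+|\log X|\le C(1+\Phi(X))$ for $X>0$, (3.1) gives
$$\int_I\big(|u|+v+\theta+|\log v|+|\log\theta|\big)\le C,\qquad \int_Iv\ge c,\quad\int_I\theta\ge c,\quad\int_Ip\ge c. \tag{5.1}$$
The lower bounds follow from the first bound and Jensen's inequality $\int_I\chi\ge\exp\int_I\log\chi$.

In particular, at each time $I$ contains a point where $2c_1\le y\le C$, for a fixed $c_1>0$. By (1.2), $\kappa(\theta)\ge c$ on $\{y>c_1\}$. Put $m(t)=\sup_xv(x,t)$. The oscillation of $\max(y,c_1)^{1/2}$ over $I$ is at most
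$$\frac12\int_{I\cap\{y>c_1\}}\sqrt y\,|n_x|\le C\Big(\int_Ivy\Big)^{1/2}D^{1/2}\le C(mD)^{1/2}.$$
Hence, for some $c_2>0$,
$$\sup_x\theta\le C(1+mD),\qquad\text{and}\qquad\inf_x\theta\ge c\ \text{ whenever } mD\le c_2. \tag{5.2}$$

### Step 2. The specific volume

The function $\sigma=\mu_0u_x/v-p=\mu_0(\log v)_t-p$ satisfies $\sigma_x=u_t-f$. For $x,x'\in I$ and $s\le t$, (3.1) and (5.1) give
$$\Big|\int_s^t\big(\sigma(x,t')-\sigma(x',t')\big)dt'\Big|\le\int_I\big(|u(t)|+|u(s)|\big)+\int_s^t\|f\|\,dt'\le C\big(1+\sqrt{t-s}\big).$$
For $x\in I$, define
$$\Gamma(s,t)=\exp\Big(\frac1{\mu_0}\int_s^t\sigma(x,t')\,dt'\Big),\qquad \Lambda(s,t)=\frac1{\mu_0}\int_s^t\!\!\int_Ip .$$
Averaging the preceding inequality over $x'\in I$ and using (5.1), we get
$$|\log\Gamma(s,t)+\Lambda(s,t)|\le C\big(1+\sqrt{t-s}\big),\qquad\Lambda(s,t)\ge c(t-s). \tag{5.3}$$
The equation $\mu_0v_t=\sigma v+R\theta$ integrates to
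$$v(x,t)=\Gamma(s,t)v(x,s)+\frac R{\mu_0}\int_s^t\Gamma(t',t)\,\theta(x,t')\,dt'. \tag{5.4}$$

*Upper bound.* By (5.3), $\Gamma(s,t)\le Ce^{-c(t-s)}$. So (5.4) with $s=0$ and (5.2) give $m(t)\le C+C\int_0^tmD$. Gronwall's inequality yields $m\le C$.

*Good times.* Choose $c_3>0$ so that $D\le c_3$ implies $mD\le c_2$. Call a time $t$ *good* if $D(t)\le c_3$. By (5.2), $c\le\theta\le C$ at good times. Put $L=1+E_0/c_3$. By (3.1), every subinterval of $[0,T]$ of length $L$ contains a set of good times of measure at least one.

*Lower bound.* For $t-s\le L$, (5.3) shows that $\Gamma(s,t)$ is comparable to $e^{-\Lambda(s,t)}$. Integrate (5.4) over $x\in I$, use (5.1), and multiply by $e^{\Lambda(s,t)}$:
$$e^{\Lambda(s,t)}\le C+C\int_s^te^{\Lambda(s,t')}dt'.$$
By Gronwall's inequality, $\Lambda(s,t)\le C$. Hence $\Gamma(s,t)\ge c$ whenever $t-s\le L$. For $t\le L$, the first term of (5.4) with $s=0$ gives $v\ge c$. For $t>L$, the second term gives $v(x,t)\ge c\int_{t-L}^t\theta(x,t')\,dt'\ge c$, because of the good times.

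We have proved $c\le v\le C$. The inequality $(X-1)^2\le2\max(1,X)\Phi(X)$, with (3.1) and (5.2), now gives
$$\|\phi\|\le C,\qquad\zeta^2\le C(1+\theta)\Phi(y),\qquad\|\pi\|^2\le C(1+\|\zeta\|^2)\le C(1+D). \tag{5.5}$$

### Step 3. Restarting, and the lower bound for the temperature

Fix $t_0\in(0,T]$. If $t_0\le L$, let $s=0$. Otherwise let $s$ be a good time in $[t_0-L,t_0)$. In both cases, since $\theta_x=\theta(n_x+\Theta_x/\Theta)$,
$$c\le\theta(\cdot,s)\le C,\qquad\|u_x(s)\|+\|\theta_x(s)\|+\|\pi(s)\|\le C. \tag{5.6}$$
From now on we work on $J=[s,t_0]$, which has length at most $L$.

Write the temperature equation as
$$c_v\theta_t=q_x+F,\qquad F=\frac{\mu u_x^2-R\theta u_x}v\ge-\frac{R^2\theta^2}{4\mu v}\ge-C_1\theta^2. \tag{5.7}$$
Let $k(t)$ solve $c_vk'=-C_1k^2$, where $k(s)$ is a fixed positive constant below $\inf\theta(\cdot,s)$ and $\inf\Theta$. The function $(k-\theta)_+$ has compact support in $x$ and vanishes at time $s$. Testing (5.7) with it gives
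$$\frac{c_v}2\frac d{dt}\|(k-\theta)_+\|^2\le C_1\int(\theta^2-k^2)(k-\theta)_+\le0.$$
Hence $\theta\ge k\ge c$ on $J$.

### Step 4. The main estimate

Put
$$G=\sigma+P=\frac{\mu_0u_x}v-\pi,\qquad b(t)=1+\|u_x\|^2+\|\pi\|^2.$$
The momentum equation reads $u_t=G_x-P_x+f$. Subtract $U_t$, multiply by $\psi$, and use $\|\psi\|+\|\bar z_x\|+\|\bar z_t\|\le C$. This gives
$$\frac d{dt}\|\psi\|^2+c\|u_x\|^2\le C\big(1+\|\pi\|^2+\|f\|^2\big).$$
By (3.1) and (5.5), it follows that
$$\int_Jb\,dt\le C. \tag{5.8}$$

Next, $|F|+|u_xG|\le C(u_x^2+\pi^2+|u_x|)$ and $\|(Pv)_t\|\le C(1+\|u_x\|)$. So for every $\chi\in H^1$,
$$\int\big(|F|+|u_xG|+|(Pv)_t|\big)|\chi|\le Cb\,\|\chi\|_{H^1}. \tag{5.9}$$
We apply this with two choices of $\chi$.

*The effective flux.* Since $vG=\mu_0u_x-R\theta+Pv$,
$$(vG)_t=\big(\mu_0(G_x-P_x+f)-(\gamma-1)q\big)_x-(\gamma-1)F+(Pv)_t .$$
For a strong solution, $G\in L^2_tH^1$ and the right side lies in $L^2_tH^{-1}$. The chain rule for $\|\sqrt v\,G\|^2$ therefore gives
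$$\frac12\frac d{dt}\int vG^2=\langle(vG)_t,G\rangle-\frac12\int u_xG^2.$$
Use (5.9) with $\chi=G$, the bound $\|G\|\le Cb$, and Young's inequality. We obtain
$$\frac d{dt}\int vG^2+\mu_0\|G_x\|^2\le C\big(b^2+\|f\|^2+\|q\|^2\big). \tag{5.10}$$

*High temperatures.* Fix a constant $\theta_*\ge\max(1,2\sup\Theta)$, and define
$$K(\theta)=\int_{\theta_*}^{\max(\theta,\theta_*)}\kappa(X)\,dX,\qquad H(\theta)=\int_0^\theta K(X)\,dX .$$
We also write $K$ and $H$ for their compositions with $\theta(x,t)$. They vanish outside $\{\theta>\theta_*\}$. This set has measure at most $C$, because $\Phi(y)\ge\Phi(2)$ on it. Hence $\|K\|_\infty\le\|K_x\|_1\le C\|K_x\|$, and so $\|K\|_{H^1}\le C\|K_x\|$.

Test (5.7) with $K$. Since $qK_x=K_x^2/v$, (5.9) with $\chi=K$ and Young's inequality give
$$\frac d{dt}\int H+c\|K_x\|^2\le Cb^2. \tag{5.11}$$

*Combining the two.* On $\{\theta>\theta_*\}$ we have $q=K_x/v$. Elsewhere $c\le\theta\le\theta_*$, so $q^2\le C(\kappa n_x^2+\Theta_x^2)$. Therefore
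$$\|q\|^2\le C\big(\|K_x\|^2+D+1\big).$$
Let $Y=1+\int vG^2+C_2\int H$. Choose $C_2$ so large that $C_2$ times (5.11) absorbs the resulting multiple of $\|K_x\|^2$ in (5.10).

By (1.2), $H\ge c(\theta-\theta_*)_+^2$. Use this where $\theta>2\theta_*$, and (5.5) elsewhere, to get $\zeta^2\le C(\Phi(y)+H)$. Thus $\|\pi\|^2\le CY$. Since $\mu_0u_x=v(G+\pi)$, it follows that $b\le CY$. Consequently
$$\boxed{\;Y'+c\big(\|G_x\|^2+\|K_x\|^2\big)\le CbY+C\big(D+\|f\|^2\big).\;} \tag{5.12}$$
By (5.6), $Y(s)\le C$. Gronwall's inequality, with (5.8) and (3.1), gives
$$\sup_J b+\int_J\big(\|G\|_{H^1}^2+\|K\|_{H^1}^2\big)dt\le C. \tag{5.13}$$

### Step 5. Conclusion

By (1.2), $\theta\le\theta_*+CK$. Also $|u_x|\le C(1+|G|+\theta)$ and $|F|\le C|u_x|(|u_x|+\theta)$. So (5.13) implies
$$\int_J\big(\|\theta\|_\infty^2+\|u_x\|_\infty^2+\|F\|_\infty+\|F\|^2\big)dt\le C. \tag{5.14}$$

Let $k(t)=\theta_*+\sup_x\theta(x,s)+c_v^{-1}\int_s^t\|F\|_\infty\,dt'$. Testing (5.7) with $(\theta-k)_+$ gives $\frac d{dt}\|(\theta-k)_+\|^2\le0$. Hence $\theta\le k\le C$ on $J$, and so $c\le\kappa(\theta)\le C$ there.

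Finally, $q\in L^2_tH^1$ and $(vq)_t=(\kappa\theta_t)_x\in L^2_tH^{-1}$. The chain rule used for $G$ gives
$$\frac12\frac d{dt}\int vq^2=-\int\frac\kappa{c_v}(q_x+F)q_x-\frac12\int u_xq^2\le C\|F\|^2+C\|u_x\|_\infty\int vq^2 .$$
By (5.6), (5.14) and Gronwall's inequality, $\|\theta_x\|\le C$ on $J$.

Since $t_0$ was arbitrary, we have shown that on all of $[0,T]$,
$$c\le v,\theta\le C,\qquad\|u_x\|+\|\theta_x\|\le C.$$
Now (3.1) gives $\|W\|\le C$, and Lemma 2 gives $\|\ell_x\|\le C$. Since $v_x=v(\ell_x+V_x/V)$ and $\|\bar z_x\|\le C$, we conclude that $\|W\|_{H^1}\le C$. ∎

## Appendix. Local existence

We include the standard argument because the initial values are only in $H^1$.

**Lemma 3.** *Fix the wave and smooth positive functions $\mu,\kappa$. Suppose that $\|W(t_0)\|_{H^1}\le B$ and $v(\cdot,t_0),\theta(\cdot,t_0)\ge1/B$. Then there is a unique strong solution on $[t_0,t_0+T]$, where $T=T(B)>0$ does not depend on $t_0$.*

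*Proof.* The bounds on $\bar z$ are uniform in time, so we may shift $t_0$ to $0$. For $T\le1$, consider the Banach space $\mathbb X=L^2(0,T;H^2)\cap H^1(0,T;L^2)$, which embeds in $C([0,T];H^1)$. Give it the norm
$$\|Z\|_{\mathbb X}=\sup_t\|Z\|_{H^1}+\|(Z_t,Z_{xx})\|_{L^2_{x,t}}.$$
Set $\phi=\phi(0)+\int_0^t\psi_x\,dt'$. Let $\mathsf A=\operatorname{diag}\big(\mu/v,\ \kappa/(c_vv)\big)$, and let $\mathsf A_0$ be its initial value. The system becomes
$$Z_t-\mathsf A_0Z_{xx}=(\mathsf A-\mathsf A_0)Z_{xx}+\mathsf N. \tag{A.1}$$
Each term of $\mathsf N$ is a smooth function of $(v,\theta)$ multiplied either by a component of $z_x$, $\bar z_t$ or $\bar z_{xx}$, or by a component of $u_xz_x$ or $\theta_xz_x$.

For each diagonal entry $a_0$ of $\mathsf A_0$, the operator $-a_0\partial_x^2$ is self-adjoint and nonnegative on $L^2(dx/a_0)$. Its domain is $H^2$ and its form domain is $H^1$. By the spectral theorem, the linear problem $Z_t-\mathsf A_0Z_{xx}=\mathsf F$ has a unique solution in $\mathbb X$, and
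$$\|Z\|_{\mathbb X}\le C_B\big(\|Z(0)\|_{H^1}+\|\mathsf F\|_{L^2_{x,t}}\big).$$

The Sobolev and Hölder inequalities give
$$\|Z-Z(0)\|_{L^\infty_{x,t}}+\|Z_x\|_{L^2_tL^\infty_x}+\sup_t\Big\|\int_0^t\psi_x\,dt'\Big\|_{H^1}\le CT^{1/4}\|Z\|_{\mathbb X}.$$
Consider the set of $Z$ with the prescribed initial value and $\|Z\|_{\mathbb X}\le B'$. Apply the last inequality to its elements and to their differences. For small $T$, we get $v,\theta\ge1/(2B)$ on this set. Moreover, the right side of (A.1), as a map into $L^2_{x,t}$, has norm and Lipschitz constant at most $C_{B,B'}T^{1/4}$.

With $B'=C_B(B+1)$ and $T$ small, the contraction principle gives a solution. Any two strong solutions with the same initial value lie in such a set for some $B'$. They therefore agree for a short time, and hence on their common interval of existence. ∎
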